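\documentclass[reqno,12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{geometry}
\usepackage{enumitem}
\usepackage[colorlinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem*{restated}{Theorem~\ref{thm:reduction}}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\abs}[1]{\lvert #1\rvert}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\fB}{\mathfrak{B}}

\begin{document}

\title[Short proofs on the Infinite Lucchesi-Younger Conjecture]{Short proofs of two theorems on the Infinite Lucchesi-Younger Conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A cut of a digraph is a \emph{dicut} if its edges all cross it in the same direction. Lucchesi and Younger proved a min-max theorem for packing and covering the dicuts of a finite digraph, and a structural form of it is conjectured to hold for the finite dicuts of every digraph. Gollin and Heuer reduced this conjecture to countable, finitely diseparable, $2$-connected digraphs and established six special cases.

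We give short proofs of both results. The reduction follows by splitting the set of finite dibonds into the components of a graph whose degrees are countable. The special cases all go through one compactness lemma, and rayless digraphs are handled by a direct construction of a ray.
\end{abstract}

\maketitle

\section{Introduction}

Many min-max theorems of finite graph theory say little about infinite graphs if they are read as equalities of cardinals. Following Erd\H{o}s, one asks instead for a packing and a cover such that the cover picks a single element from each member of the packing. For Menger's theorem such a pair always exists, as Aharoni and Berger~\cite{AB} showed. This paper concerns the corresponding question for directed cuts.

Let $D$ be a weakly connected digraph. A \emph{dicut} of $D$ is a non-empty cut whose edges all point to the same side, a \emph{dibond} is an inclusion-minimal dicut, and a \emph{dijoin} is an edge set that intersects all dicuts.

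\begin{theorem}[Lucchesi and Younger~\cite{LY}]\label{thm:LY}
If $D$ is finite and weakly connected, then a smallest dijoin of $D$ and a largest set of disjoint dicuts of $D$ have the same size.
\end{theorem}

Gollin and Heuer~\cite{GH} showed by example that infinite dicuts obstruct an extension to infinite digraphs, and so they consider finite dicuts only. A \emph{finitary dijoin} is an edge set that intersects all finite dicuts. An \emph{optimal pair} $(F,\cB)$ consists of a set $\cB$ of disjoint finite dicuts and a finitary dijoin $F\subseteq\bigcup\cB$ that has exactly one edge in each member of $\cB$. The Infinite Lucchesi-Younger Conjecture, due to Heuer, reads as follows.

\begin{conjecture}[\cite{GH}]\label{conj:plain}
An optimal pair exists for each weakly connected digraph.
\end{conjecture}

Two cuts are \emph{nested} if some side of the first is disjoint from some side of the second, and otherwise they \emph{cross}. We call a set $\cB$ of cuts, or an optimal pair $(F,\cB)$, \emph{nested} if no two members of $\cB$ cross. The finite theorem has a well-known nested form, which suggests a second conjecture.

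\begin{theorem}[\cite{LY}, see also \cite{Lov}]\label{thm:LYnested}
A nested optimal pair exists for each finite weakly connected digraph.
\end{theorem}

\begin{conjecture}[\cite{GH}]\label{conj:nested}
A nested optimal pair exists for each weakly connected digraph.
\end{conjecture}

Our purpose is to give simpler proofs of the two main theorems of~\cite{GH}. The first is a reduction. A digraph is \emph{finitely diseparable} if any two distinct vertices are separated by a finite dicut.

\begin{theorem}[Gollin and Heuer~\cite{GH}]\label{thm:reduction}
Suppose that each countable, finitely diseparable digraph with $2$-connected underlying multigraph has an optimal pair. Then so does each weakly connected digraph. The same implication holds for nested optimal pairs.
\end{theorem}

The second collects cases in which the conjectures are true. A \emph{ray} is a one-way infinite path, with no condition on the directions of its edges.

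\begin{theorem}[Gollin and Heuer~\cite{GH}]\label{thm:cases}
Each of the following conditions ensures that a weakly connected digraph $D$ has a nested optimal pair.
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{c:dijoin} Some finitary dijoin of $D$ is finite.
\item\label{c:disjoint} The sizes of the sets of disjoint finite dicuts of $D$ have a finite bound.
\item\label{c:nested} The sizes of the nested sets of disjoint finite dicuts of $D$ have a finite bound.
\item\label{c:edge} No edge of $D$ belongs to infinitely many finite dibonds.
\item\label{c:dibond} All dibonds of $D$ are finite.
\item\label{c:rayless} $D$ contains no ray.
\end{enumerate}
\end{theorem}

The proof of Theorem~\ref{thm:reduction} in~\cite{GH} passes to a quotient of $D$, decomposes it into blocks, and shows that these are countable by two applications of an uncountable version of the Star-Comb Lemma. We decompose the set of finite dibonds instead. Join two of them if they intersect or cross. The resulting graph has countable degrees and hence countable components, and by its definition optimal pairs for different components can be chosen independently. Neither the block decomposition nor the Star-Comb Lemma is needed.

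For Theorem~\ref{thm:cases} the saving is larger. One short lemma replaces the two compactness arguments and the uncrossing argument of \cite[Lemmas~5.1--5.3]{GH}. The rayless case is treated in~\cite{GH} by proving that two successive quotients are again rayless, with the help of minimal witnessing edge sets, the block-cutvertex tree and the Star-Comb Lemma. Here it follows from a greedy construction of a ray in $D$ itself. The only theorems we use without proof are Theorem~\ref{thm:LY} and Tychonoff's theorem.

Several ingredients come from earlier work. Our quotient is an instance of the construction in \cite[Section~2.4]{GH}. The idea of lifting Theorem~\ref{thm:LYnested} by compactness is also due to Gollin and Heuer, as is Lemma~\ref{lem:dibond}, whose proof we only shorten. Lemma~\ref{lem:count} is known from the theory of accessibility: its counting argument is that of Thomassen and Woess \cite[Proposition~4.1]{TW}, and it has been applied to crossing cuts in, for example, \cite{Kroen,EKT}. Splitting a graph into countable pieces that respect its finite bonds is the theme of a theorem of Laviolette~\cite{Lav}, which is applied to dijoins in~\cite{GHS} but is not used here.

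The paper is organised as follows. Section~\ref{sec:tools} fixes notation and provides the tools. Theorem~\ref{thm:reduction} is proved in Section~\ref{sec:reduction} and Theorem~\ref{thm:cases} in Section~\ref{sec:cases}.

\section{Notation and tools}\label{sec:tools}

Our general terminology follows~\cite{Diestel}. From now on $D=(V,E)$ is a weakly connected digraph, with parallel edges permitted and without loops. Paths, components, cutvertices and connectedness always refer to the underlying multigraph, and a vertex set is \emph{connected} if the subgraph it induces is. A digraph is finite, or countable, if both its vertex set and its edge set are. By \emph{compactness} we mean Tychonoff's theorem that the power set $\{0,1\}^I$ of any set $I$ is compact in the product topology.

\subsection{Cuts and dicuts}

For $\varnothing\neq X\subsetneq V$, the \emph{cut} $\delta(X)$ is the set of edges with exactly one end in $X$. Its \emph{sides} are $X$ and $V\setminus X$, and it \emph{separates} the vertices of one side from those of the other. As $D$ is connected, a cut is non-empty and determines its sides. A \emph{bond} is a minimal cut or, equivalently, a cut with two connected sides. The \emph{in-shore} of a dicut is the side containing the heads of its edges. The following facts are standard.

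\begin{lemma}\label{lem:basic}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{b:split} Each dicut can be partitioned into dicuts that are bonds. Hence the dibonds are exactly the dicuts that are bonds.
\item\label{b:pair} If $(F,\cB)$ is an optimal pair, then all members of $\cB$ are dibonds.
\end{enumerate}
\end{lemma}

\begin{proof}
A dicut $\delta(X)$ is partitioned by the dicuts $\delta(K)$, where $K$ runs through the components of $D[X]$. Each $\delta(K)$ is partitioned by the dicuts $\delta(L)$, where $L$ runs through the components of $D-K$. Both sides of $\delta(L)$ are connected, since every component of $D-K$ has a neighbour in $K$. This proves~\ref{b:split}. In~\ref{b:pair}, the set $F$ meets every part of such a partition of $B\in\cB$, so there is only one part.
\end{proof}

For completeness we recall the usual derivation of the nested finite theorem.

\begin{proof}[Proof of Theorem~\ref{thm:LYnested}]
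Among the largest sets of disjoint dicuts, choose $\cB$ to maximise the sum of the squared sizes of the in-shores. If two members with in-shores $X$ and $Y$ crossed, then $\delta(X\cap Y)$ and $\delta(X\cup Y)$ would be dicuts partitioning $\delta(X)\cup\delta(Y)$, and using them instead would increase the sum. So $\cB$ is nested. Theorem~\ref{thm:LY} gives a dijoin of size $\abs{\cB}$, which must consist of one edge from each member of $\cB$.
\end{proof}

\subsection{Conflicting bonds}

Two distinct cuts \emph{conflict} if they share an edge or cross. We write $V(B)$ for the set of ends of the edges in $B$.

\begin{lemma}\label{lem:count}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{k:conflict} A bond that conflicts with a cut $B$ separates two vertices of $V(B)$.
\item\label{k:count} Any two vertices $u,v$ are separated by only countably many finite bonds.
\end{enumerate}
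In particular, each finite bond conflicts with only countably many finite bonds.
\end{lemma}

\begin{proof}
If a bond $B'$ separates no two vertices of $V(B)$, then it has a side $Y$ that avoids $V(B)$. Every edge of $B'$ has an end in $Y$, so $B\cap B'=\varnothing$. Being connected, $Y$ lies within one side of $B$, so $B$ and $B'$ are nested. This proves~\ref{k:conflict}.

For~\ref{k:count}, call an edge set a \emph{separator} if it meets all $u$--$v$ paths. A bond separating $u$ from $v$ is a minimal separator, because its sides are connected. We show by induction on $k$ that any multigraph $G$ containing $u$ and $v$ has only finitely many minimal separators of size $k$. This is clear if $k=0$ or if $G$ has no $u$--$v$ path. Otherwise fix such a path $P$. A minimal separator $A$ of size $k$ contains one of the finitely many edges $e$ of $P$, and $A\setminus\{e\}$ is a minimal separator of size $k-1$ in $G-e$. So there are finitely many choices for $A$.
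\end{proof}

\subsection{Quotients}

Given $N\subseteq E$, call two vertices equivalent if no finite dicut contained in $N$ separates them. Let $D_N$ arise from $D$ by identifying each equivalence class to a single vertex and discarding the loops. The other edges keep their identity.

\begin{lemma}\label{lem:quotient}\leavevmode
\begin{enumerate}[label=\textup{(\roman*)}]
\item\label{q:cuts} The finite dicuts of $D_N$ are exactly the finite dicuts of $D$ contained in $N$, and likewise for finite dibonds. Two of them are nested in $D_N$ if and only if they are nested in $D$.
\item\label{q:size} $D_N$ is connected and finitely diseparable, and $E(D_N)\subseteq N$. If $N$ is finite, or countable, then so is $D_N$.
\end{enumerate}
\end{lemma}

\begin{proof}
Identifying vertices preserves connectedness. The vertex sets in $D_N$ correspond to the unions of classes in $D$, and this bijection preserves complements, disjointness, and the sets of entering and of leaving edges. The sides of a finite dicut contained in $N$ are unions of classes, so each such dicut is a dicut of $D_N$. By definition these dicuts separate any two vertices of $D_N$. Hence $D_N$ is finitely diseparable and $E(D_N)\subseteq N$. Conversely, then, each dicut of $D_N$ is a dicut of $D$ contained in $N$. This gives~\ref{q:cuts}, as the dibonds are the minimal dicuts. Finally, being connected, $D_N$ has at most $\abs{N}+1$ vertices.
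\end{proof}

\section{Reduction to countable digraphs}\label{sec:reduction}

We recall the statement to be proved.

\begin{restated}
Suppose that each countable, finitely diseparable digraph with $2$-connected underlying multigraph has an optimal pair. Then so does each weakly connected digraph. The same implication holds for nested optimal pairs.
\end{restated}

\begin{proof}
Let $\Gamma$ be the graph whose vertices are the finite dibonds of $D$, two being adjacent if they conflict. By Lemma~\ref{lem:count} its degrees are countable, and hence so are its components. Let $\cK$ be the vertex set of a component and put $N:=\bigcup\cK$. Every finite dibond that meets $N$ belongs to $\cK$. So by Lemma~\ref{lem:quotient}, the digraph $D_N$ is countable and finitely diseparable, its edge set is $N$, and its set of finite dibonds is $\cK$.

Suppose that $D_N$ has a cutvertex $c$. Split the other vertices of $D_N$ into non-empty sets $C_1$ and $C_2$ with no edge between them. Each $B\in\cK$ is a bond of $D_N$, so its side avoiding $c$ is connected and lies in one set $C_i$. Call $i$ the \emph{type} of $B$. Both types occur, since an edge between $c$ and $C_i$ lies in some member of $\cK$. Dibonds of different types are nested, and they are disjoint since a common edge would join $C_1$ to $C_2$. This contradicts the connectedness of $\cK$ in $\Gamma$.

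Thus $D_N$ is $2$-connected or has exactly two vertices. In the first case it has a (nested) optimal pair $(F_\cK,\cB_\cK)$ by hypothesis. In the second case $\cK=\{N\}$, and we take $(F_\cK,\cB_\cK):=(\{e\},\{N\})$ for any $e\in N$. In both cases $\cB_\cK\subseteq\cK$, by Lemma~\ref{lem:basic}\ref{b:pair}.

Let $F:=\bigcup_\cK F_\cK$ and $\cB:=\bigcup_\cK\cB_\cK$. Dibonds in different components of $\Gamma$ are disjoint and nested. Hence $\cB$ is a (nested) set of disjoint finite dicuts of $D$, and $F$ consists of exactly one edge from each of them. Moreover, $F$ meets every finite dibond and so every finite dicut. Therefore $(F,\cB)$ is a (nested) optimal pair for $D$.
\end{proof}

\section{Special cases}\label{sec:cases}

All parts of Theorem~\ref{thm:cases} rest on the next lemma.

\begin{lemma}\label{lem:compact}
Let $\fB$ be a set of finite dicuts of $D$ such that each edge lies in only finitely many of them. Suppose that each finite edge set is contained in a finite set $N\subseteq E$ for which $D_N$ has a nested optimal pair $(F_N,\cB_N)$ with $\cB_N\subseteq\fB$. Then $D$ has a nested optimal pair.
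\end{lemma}

\begin{proof}
Sets $F\subseteq E$ and $\cB\subseteq\fB$ form a nested optimal pair if they satisfy the following conditions:
\begin{enumerate}[label=(\alph*)]
\item\label{p:cover} for each finite dicut $B$, that $F\cap B\neq\varnothing$;
\item\label{p:pack} for each two conflicting $B,B'\in\fB$, that not both lie in $\cB$;
\item for each $B\in\fB$, that $B\in\cB$ implies $\abs{F\cap B}=1$;
\item\label{p:on} for each $e\in E$, that $e\in F$ implies $B\in\cB$ for some $B\in\fB$ containing $e$.
\end{enumerate}
Every single condition involves only finitely many coordinates of $\{0,1\}^{E}\times\{0,1\}^{\fB}$, and so defines a closed set. For~\ref{p:on} this is our assumption on $\fB$. By Lemma~\ref{lem:quotient}, a pair $(F_N,\cB_N)$ as in the statement satisfies all conditions in \ref{p:pack}--\ref{p:on}, and those in~\ref{p:cover} with $B\subseteq N$. So any finitely many conditions can be satisfied together, and by compactness all of them can.
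\end{proof}

\subsection{Finite parameters}

In the first three cases, one fixed set of dicuts serves for all sufficiently large finite quotients.

\begin{proof}[Proof of Theorem~\ref{thm:cases}\ref{c:dijoin}--\ref{c:nested}]
Clearly \ref{c:dijoin} implies~\ref{c:disjoint}, and \ref{c:disjoint} implies~\ref{c:nested}. So assume~\ref{c:nested}, and let $\fB$ be a largest nested set of disjoint finite dicuts. Consider any finite $N$ with $\bigcup\fB\subseteq N\subseteq E$. By Theorem~\ref{thm:LYnested}, $D_N$ has a nested optimal pair $(F,\cB)$. Lemma~\ref{lem:quotient} and the choice of $\fB$ give $\abs{F}=\abs{\cB}\le\abs{\fB}$. But $F$ meets each of the disjoint dicuts in $\fB$, so it consists of exactly one edge from each. Thus $(F,\fB)$ is a nested optimal pair for $D_N$, and Lemma~\ref{lem:compact} applies.
\end{proof}

\subsection{Finitely many dibonds at each edge, and two cases that reduce to this}

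We show that each of \ref{c:dibond} and~\ref{c:rayless} implies~\ref{c:edge}. The first implication is from \cite[Lemma~5.4]{GH}.

\begin{lemma}\label{lem:dibond}
If an edge $e$ belongs to infinitely many finite dibonds, then $D$ has an infinite dibond.
\end{lemma}

\begin{proof}
By compactness the in-shores of these dibonds have an accumulation point $X\subseteq V$. That is, on any finite vertex set, infinitely many of them agree with $X$. Hence $e$ enters $X$ and no edge leaves $X$. So $\delta(X)$ is a dicut, and by Lemma~\ref{lem:basic} it contains a dibond $B$. If $B$ were finite, then infinitely many of our in-shores would agree with $X$ on $V(B)$. Their dibonds would all contain $B$ and hence equal $B$, which is absurd.
\end{proof}

The second implication does not involve the directions of the edges. The last step of its proof is the familiar argument behind K\H{o}nig's Infinity Lemma.

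\begin{lemma}\label{lem:ray}
If an edge $e$ belongs to infinitely many finite bonds, then $D$ contains a ray.
\end{lemma}

\begin{proof}
Let $u,v$ be the ends of $e$, and let $U$ be the union of the sets $V(B)$ over all finite bonds $B$ containing $e$. Such a bond $\delta(X)$ consists of the edges between $U\cap X$ and $U\setminus X$, so it is determined by $U\cap X$. Hence $U$ is infinite. We claim:
\begin{equation}\tag{$*$}\label{eq:claim}
\text{if $S\supseteq\{u,v\}$ is finite, then only finitely many components of $D-S$ meet $U$.}
\end{equation}
Let $C$ be a component that meets $U$, say in $V(B)$ for a finite bond $B\ni e$. Each side of $B$ contains a vertex that lies in $C$ or is a neighbour of $C$. As that side is connected and contains $u$ or $v$, it contains a neighbour of $C$ in $S$. So there are two vertices $s,t\in S$ that are separated by a finite cut and joined by a path through $C$. For fixed $s$ and $t$, the paths through different components are edge-disjoint, and they all meet any one finite cut separating $s$ from $t$. So each of the finitely many pairs $s,t$ arises from only finitely many components. This proves~\eqref{eq:claim}.

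Call a subgraph \emph{large} if it contains infinitely many vertices of $U$. By~\eqref{eq:claim}, $D-\{u,v\}$ has a large component $C_0$. Pick any $x_0\in C_0$. Suppose that $x_n$ lies in a large component $C_n$ of $D-\{u,v,x_0,\dots,x_{n-1}\}$. The components of $C_n-x_n$ are components of $D-\{u,v,x_0,\dots,x_n\}$, so by~\eqref{eq:claim} one of them, $C_{n+1}$, is large. Since $C_n$ is connected, $x_n$ has a neighbour $x_{n+1}$ in $C_{n+1}$. Now $x_0x_1x_2\dots$ is a ray.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:cases}\ref{c:edge}--\ref{c:rayless}]
As dibonds are bonds, Lemmas~\ref{lem:dibond} and~\ref{lem:ray} allow us to assume~\ref{c:edge}. Let $\fB$ be the set of all finite dibonds of $D$. For every finite $N\subseteq E$, Theorem~\ref{thm:LYnested} gives a nested optimal pair for $D_N$, and its dicuts lie in $\fB$ by Lemmas~\ref{lem:basic}\ref{b:pair} and~\ref{lem:quotient}\ref{q:cuts}. So Lemma~\ref{lem:compact} applies.
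\end{proof}

\end{document}
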